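\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hS}{\widehat{\bf S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\db}{\bar{\partial}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\subjclass[2020]{Primary 47A40, Secondary 81U05}
\keywords{Quantum walk, Generalized eigenfunction, Modified wave operator, S-matrix}
\title[Scattering for QW with square summable perturbations]
{Generalized eigenfunctions and scattering matrices for quantum walks with square summable perturbations}
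\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip 14pt

\begin{abstract}
We consider one-dimensional quantum walks whose coin converges at infinity.
If the coin has square summable variation, then at almost every point of the essential spectrum all generalized eigenfunctions lie in the Agmon-H\"ormander space $\cB^*$.
They are parametrized by a distorted Fourier transformation, and their asymptotic expansion contains a unitary S-matrix.
If the perturbation itself is square summable, we prove existence and completeness of modified wave operators and identify their S-matrix with the previous one.
The modifier is explicit and contains a term quadratic in the perturbation.
We show that this term cannot be omitted in general, and that the exponent $2$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
The scattering theory of a discrete time quantum walk (DTQW or QW) on $\Z$ compares it with a walk whose coin is constant.
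Suzuki \cite{Su} and Richard et al. \cite{RST} proved existence and completeness of the wave operators for perturbations of size $O(|x|^{-1-\epsilon})$.
Morioka \cite{Mo} developed the time-harmonic theory for exponentially decaying perturbations.
His main results, Theorems 5.3 and 5.6, decompose the scattering operator into unitary S-matrices and describe all generalized eigenfunctions in the space $\cB^*$ of \cite{AH}.
Stationary formulas for short-range perturbations were later given by Tiedra de Aldecoa \cite{Ti}, and Jost solutions for summable ones by Maeda et al. \cite{MSSS}.
In the long-range case, Wada \cite{Wa} obtained modified wave operators for a special class of coins, and Maeda-Suzuki-Wada \cite{MSW} constructed Jost solutions for coins of summable variation.

For one-dimensional Schr\"odinger operators the borderline class is $L^2$.
The absolutely continuous spectrum survives there (Deift-Killip \cite{DK}) and can disappear beyond it (Pearson \cite{Pe}).
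For Jacobi and CMV matrices it also survives under square summable variation (\cite{De2}, \cite{KS}, \cite{Lu}).
Less is known about the dynamics.
When the free motion is a translation, as for massless Dirac operators, wave operators are understood in all of $L^2$ (Denisov \cite{De1}, Bessonov \cite{Be}).
In the presence of dispersion, Christ-Kiselev \cite{CK} constructed modified wave operators for potentials in $L^p$ with $p<2$, and Denisov \cite{De3} obtained averaged limits in a logarithmically weighted $L^2$ class.
The closest result we know is that of Denisov-Young \cite{DY}.
They prove existence and completeness for Jacobi matrices of the Szeg\H{o} class under the additional condition $\log n\sum_{j=n}^{2n}|\gamma_j|^2\to0$ on the associated Verblunsky coefficients.

\subsection{Model of DTQW}
Let $\cH=\ell^2(\Z;\C^2)$ and $U=SC$, where
$$
(Sf)(x)=\begin{bmatrix}f^{(0)}(x+1)\\ f^{(1)}(x-1)\end{bmatrix},\qquad
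C(x)=\begin{bmatrix}a(x)&b(x)\\ c(x)&d(x)\end{bmatrix}\in U(2).
$$
The position-independent walk is $U_0=SC_0$ with
$$
C_0=\begin{bmatrix}pe^{i\alpha}&qe^{i\beta}\\ -qe^{i(\gamma-\beta)}&pe^{i(\gamma-\alpha)}\end{bmatrix},\qquad 0<p\le1,\quad q=\sqrt{1-p^2}.
$$
It is dispersive exactly when $q>0$.
We work under one of the following assumptions.

\medskip
{\bf (B-1)} $C(x)\to C_0$ as $|x|\to\infty$, and $\sum_x\|C(x+1)-C(x)\|^2<\infty$.

{\bf (B-2)} $\sum_x\|C(x)-C_0\|^2<\infty$.
\medskip

\noindent
Clearly (B-2) implies (B-1).
We do not require $a(x)\neq0$.
Under (B-2) we write $C(x)=C_0e^{iA(x)}$, where $A(x)$ is Hermitian with eigenvalues in $(-\pi,\pi]$, so that $\|A(\cdot)\|\in\ell^2$.

\subsection{Purpose, summary of result and plan of the paper}
Our purpose is to carry the two main theorems of \cite{Mo} to the optimal class of perturbations.
The results are as follows.
\begin{itemize}
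\item Under (B-1), for almost every $e^{i\theta}$ in the essential spectrum, every solution of $Uu=e^{i\theta}u$ belongs to $\cB^*$.
The solutions form the range of the adjoint of the distorted Fourier transformation, and their expansion modulo $\cB_0^*$ defines a unitary S-matrix (Theorem \ref{thm_stat}).
\item Under (B-2) alone, modified wave operators exist and are complete, and they have the same S-matrix (Theorem \ref{thm_wave}).
The modifier is the Dollard phase plus an explicit term quadratic in $A$.
The quadratic term can be dropped if
\begin{equation}\label{eq_log}
\lim_{n\to\infty}\log n\sum_{n\le|x|\le2n}\|C(x)-C_0\|^2=0 .
\end{equation}
\item For every $q>0$ there is a coin satisfying (B-2), with the quantity in (\ref{eq_log}) bounded, for which neither the ordinary nor the Dollard wave operators exist (Theorem \ref{thm_counter}).
Thus the analogue of the Denisov-Young condition is sharp for QWs.
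\item The exponent $2$ cannot be increased in either assumption (Theorem \ref{thm_sparse}).
\end{itemize}

In \S 2 we reduce the eigenvalue equation to a normal form.
Jost solutions are constructed in \S 3 and generalized eigenfunctions in \S 4.
The wave operators are treated in \S 5, where the key step is Lemma \ref{lem_key}.
The examples are in \S 6.
The appendix contains the complex-analytic estimate used in \S 3 and \S 5.

\subsection{Remark}
Several ingredients come from earlier work.
The pointwise diagonalization of transfer matrices is used in \cite{De2} and \cite{MSW}.
Inequality (\ref{eq_entropy}) is a local version of the entropy formula of Bessonov-Denisov \cite{BD}.
Lemma \ref{lem_cesaro} is a counterpart of the theorems of M\'at\'e-Nevai-Totik \cite{MNT} and Bessonov-Nicolau \cite{BN} on orthogonal polynomials, and it compares real and complex energies in the spirit of \cite{ALS}.
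Wave packets of width $\sqrt t$ are also used in \cite{DY}.
The logarithmic divergence behind Theorem \ref{thm_counter} was found by Muscalu-Tao-Thiele \cite{MTT}; see also Denisov \cite{De4}.
Theorem \ref{thm_sparse} adapts the sparse construction of \cite{Pe}.

Our stationary statements hold for almost every $\theta$, whereas those of \cite{Mo} and \cite{MSW}, under their stronger assumptions, hold at every non-threshold point.
We do not prove that the generalized eigenfunctions are bounded, which is a question of nonlinear Carleson type.
We do not construct wave operators under (B-1) alone.

\subsection{Notation}
Inner products are linear in the first argument.
The standard basis of $\C^2$ is ${\bf n}_+,{\bf n}_-$, and $s=\pm$ labels components.
We put $\sigma=\diag(1,-1)$ and $U(1,1)=\{T\ ;\ T^*\sigma T=\sigma\}$.
For $X={}^t(X_+,X_-)$ let $\widetilde X={}^t(\overline{X_-},\overline{X_+})$. Then
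\begin{equation}\label{eq_conj}
T\widetilde X=(\det T)\,\widetilde{TX},\qquad T\in U(1,1).
\end{equation}
The constants $\kappa$, and those implicit in $\lesssim$ and $O(\cdot)$, may depend on the coin and on fixed intervals and cutoff functions.

\section{Preliminaries}
\subsection{Functional spaces and classical inequalities}
The space $\cB^*$ consists of the sequences with $\sup_{R>1}R^{-1}\sum_{|x|<R}|u(x)|^2<\infty$, and $\cB_0^*$ of those for which these averages tend to $0$.
It is the dual of the space $\cB$ with the norm $\sum_{j\ge0}2^{j/2}(\sum_{2^j\le|x|+1<2^{j+1}}|f(x)|^2)^{1/2}$.

Besides Fatou's theorem on boundary values, we use three classical facts.

(I) The Hardy-Littlewood maximal operator on $\Z$ is bounded on $\ell^2$ and of weak type $(1,1)$.

(II) (Carleson-Hunt \cite{Ca}, \cite{Hu}.) For $f\in\ell^2(\Z)$, the $L^2(0,2\pi)$-norm of $\sup_{m\le n}|\sum_{x=m}^nf(x)e^{ix\zeta}|$ is $\lesssim\|f\|$.

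(III) (Kolmogorov, see \cite{Ga}.) The projections $\Pi_\pm$ onto positive and negative frequencies on $\R$ are of weak type $(1,1)$.
If $F$ is bounded and analytic in the upper half plane and $\re F\ge0$, then the set $\{\zeta\in\R\ ;\ |F(\zeta)-F(\zeta_0)|>\lambda\}$ has harmonic measure $\lesssim\re F(\zeta_0)/\lambda$ at $\zeta_0$.

\subsection{Position-independent QW}
Let $J=\{\theta\in\R/2\pi\Z\ ;\ |\cos(\theta-\gamma/2)|<p\}$.
The spectrum of $U_0$ is the closure of $e^{iJ}$.
This set is also the essential spectrum of $U$, because $U-U_0$ is compact.
On each of the two components of $J$ choose an increasing solution $k(\theta)$ of $p\cos k=\cos(\theta-\gamma/2)$. Then $\sin k\ne0$ and
$$
k'(\theta)^2=1+\frac{q^2}{p^2-\cos^2(\theta-\gamma/2)}\ge\frac1{p^2}.
$$
If $q>0$, then $k''$ vanishes only where $\cos k=0$.

Put $\xi_s(\theta)=\gamma/2-\alpha+sk(\theta)$.
The symbol $\widehat U_0(\xi)=\diag(e^{i\xi},e^{-i\xi})C_0$ has the simple eigenvalue $e^{i\theta}$ at $\xi=\xi_s(\theta)$.
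Choose real analytic eigenvectors $e_s(\theta)$ with $|e_s|^2=k'$, and let
$$
w_s(x,\theta)=e^{i\xi_s(\theta)x}e_s(\theta),\qquad (\cF_0f)_s(\theta)=(2\pi)^{-1/2}(f,w_s(\cdot,\theta)).
$$
By Plancherel's theorem and the substitution $\xi=\xi_s(\theta)$, the map $\cF_0:\cH\to L^2(J;\C^2)$ is unitary, and $\cF_0U_0=e^{i\theta}\cF_0$.
Differentiating $\widehat U_0(\xi_s)e_s=e^{i\theta}e_s$ and pairing with $e_s$, we find $\xi_s'(\sigma e_s,e_s)=|e_s|^2$, that is,
\begin{equation}\label{eq_flux}
(\sigma e_s,e_s)=s .
\end{equation}
The wave $w_s$ travels with velocity $-s/k'$.

\subsection{Transfer matrix}
For large $|x|$ the entry $a(x)$ is bounded away from $0$.
There the equation $Uu=e^{i\theta}u$ is equivalent to $Y(x+1)=T(x,\theta)Y(x)$, where $Y=\Gamma u$ and
$$
\Gamma=\begin{bmatrix}a&b\\0&1\end{bmatrix},\qquad
T=\diag(e^{i\theta},e^{-i\theta})M,\qquad
M=\frac1a\begin{bmatrix}1&-b\\c&\det C\end{bmatrix}.
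$$
Note that $|\det T|=1$ for all complex $\theta$.
For $f\in\C^2$ we have $\Gamma f={}^t((Cf)^{(0)},f^{(1)})$ and $M\Gamma f={}^t(f^{(0)},(Cf)^{(1)})$. Hence, for two coins $C$ and $C'$,
\begin{equation}\label{eq_twocoins}
(\sigma M\Gamma f,M'\Gamma'f')-(\sigma\Gamma f,\Gamma'f')=(f,f')-(Cf,C'f').
\end{equation}
In particular $M\in U(1,1)$.

Define the \textit{current} by $\langle u,u'\rangle_x=(\sigma\Gamma(x)u(x),\Gamma(x)u'(x))$.
Suppose that $u$ and $u'$ solve the equation, with the same real $\theta$, outside a finite set.
Then the unitarity of $C(x)$ gives, for large $n$,
\begin{equation}\label{eq_green}
\sum_{|x|\le n}\big\{(Uu(x),Uu'(x))-(u(x),u'(x))\big\}=\langle u,u'\rangle_{n+1}-\langle u,u'\rangle_{-n}.
\end{equation}

The \textit{reflection} $u(x)\mapsto{}^t(u^{(1)}(-x),u^{(0)}(-x))$ transforms $U$ into a walk of the same kind with the same $p$ and $\gamma$.
It exchanges the labels $s=\pm$ and reverses the current of solutions.
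So it suffices to analyze the right half line.

\begin{lemma}\label{lem_normal}
Assume (B-1), and let $I'\subset J$ be a compact interval.
For $x\ge x_0$ and $\theta$ in a complex neighborhood of $I'$, a substitution $u(x)=\Xi(x,\theta)X(x)$ transforms $Uu=e^{i\theta}u$ into
\begin{equation}\label{eq_normal}
X(x+1)=D(x,\theta)K(x,\theta)X(x),\qquad D=\diag(e^{i\xi_+(x,\theta)},e^{i\xi_-(x,\theta)}).
\end{equation}
All coefficients are analytic in $\theta$, and the following hold uniformly in $\theta$. \\
(1) $\Xi\to[e_+\ e_-]$ and $\xi_s(x,\theta)\to\xi_s(\theta)$ as $x\to\infty$. \\
(2) $K=1-i\sigma\cA+O(v^2)$ and $\cA=O(v)$, where $0\le v\in\ell^2$. \\
(3) For real $\theta$, the $\xi_s(x,\theta)$ are real, $\cA$ is Hermitian, $K\in U(1,1)$, and $\langle u,u'\rangle_x=(\sigma X(x),X'(x))$. \\
Under (B-2) we can take
\begin{equation}\label{eq_freeframe}
\xi_s(x,\theta)=\xi_s(\theta),\qquad v(x)=\|A(x)\|,\qquad\cA_{ss'}(x,\theta)=(A(x)e_{s'}(\theta),e_s(\overline\theta)).
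\end{equation}
\end{lemma}

Proof.
The subscript $0$ refers to $C_0$.
The columns of $E_0=\Gamma_0[e_+\ e_-]$ are eigenvectors of $T_0$ with the distinct eigenvalues $e^{i\xi_\pm}$.
For real $\theta$ they have currents $\pm1$ by (\ref{eq_flux}), and they are $\sigma$-orthogonal.
So $E_0\in U(1,1)$, and by continuation $E_0(\theta)^{-1}=\sigma E_0(\overline\theta)^*\sigma$.

Under (B-2), put $Y=E_0X$ and $K=E_0^{-1}M_0^{-1}ME_0$.
By (\ref{eq_twocoins}),
$$
\Gamma_0^*\sigma(M_0^{-1}M-1)\Gamma=1-C_0^*C=-iA+O(v^2).
$$
Since $\Gamma=\Gamma_0+O(v)$, this gives (2) with (\ref{eq_freeframe}).

Under (B-1), let $C'$ be a coin close to $C_0$.
The eigenvalues $e^{i\xi_\pm(C',\theta)}$ and the eigenprojections of its transfer matrix are smooth in $C'$ and analytic in $\theta$.
Apply these projections to the columns of $E_0$.
For real $\theta$ the resulting eigenvectors have currents close to $\pm1$, so the eigenvalues are unimodular.
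Divide the vectors by the square roots of the moduli of their currents, continued analytically in $\theta$.
We obtain a diagonalizing matrix $E(C',\theta)$ which lies in $U(1,1)$ for real $\theta$.
Now put $Y(x)=E(C(x-1),\theta)X(x)$, $\xi_s(x,\theta)=\xi_s(C(x),\theta)$ and
$$
K=E(C(x),\theta)^{-1}E(C(x-1),\theta),\qquad\cA=i\sigma\log K,\qquad v(x)=\|C(x)-C(x-1)\|.
$$
Properties (1)--(3) follow.
\qed

\medskip

We choose phases $\Phi_s$, real for real $\theta$, such that
$$
\Phi_s(x+1,\theta)-\Phi_s(x,\theta)=\xi_s(x,\theta)-s\cA_{ss}(x,\theta).
$$
Under (B-2) we always use (\ref{eq_freeframe}) and take $\Phi_s=\xi_sx+\Lambda_s$, where
\begin{equation}\label{eq_Lambda}
\Lambda_s(\pm n,\theta)=\mp s\sum_{1\le x<n}(A(\pm x)e_s(\theta),e_s(\overline\theta)),\qquad n\ge1 .
\end{equation}
This choice is compatible with the reflection.

\section{Jost solutions}
Throughout this section we assume (B-1).
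Fix $I'$, a compact interval $I$ in its interior, and $\chi\in C_0^\infty(I')$ with $0\le\chi\le1$ and $\chi=1$ on $I$.
Increasing $x_0$, we may assume that $v$ is small.
Since $k'\ge1$, we may also assume that
$$
\pm\im\xi_\pm(x,\theta+iy)\ge y/2,\qquad\theta\in I',\quad0\le y\le y_0,
$$
for a small $y_0\le1/2$.
We write $\ep(m)=\sum_{x\ge m}v(x)^2$.

\subsection{Riccati estimates}
Fix $n>x_0$.
At the point $\theta+iy$, consider the solution of (\ref{eq_normal}) on $[x_0,n]$ of the form
\begin{equation}\label{eq_Gr}
X(x)=e^{i\Phi_+(x)+G(x)}\ {}^t(1,r(x)),\qquad G(n)=r(n)=0 .
\end{equation}
Put $g(x)=G(x)-G(x+1)$ and $\rho(x)=e^{i(\xi_+-\xi_-)(x)}r(x+1)$, so that $|\rho(x)|\le e^{-y}|r(x+1)|$.
Then (\ref{eq_normal}) reads
\begin{equation}\label{eq_riccati}
e^{g(x)}\ {}^t(1,r(x))=N(x)\ {}^t(1,\rho(x)),\qquad N=e^{-i\cA_{++}}K^{-1},
\end{equation}
and Lemma \ref{lem_normal} gives
$$
N=\begin{bmatrix}1&i\cA_{+-}\\-i\cA_{-+}&1+O(v)\end{bmatrix}+O(v^2).
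$$
In the estimates of $G$ and $r$ we replace $v$ by $0$ on $[n,\infty)$, and we put
$$
\beta_y(x)=\sum_{x'\ge x}v(x')e^{-y(x'-x)},\qquad v^*(x)=\sup_{L\ge1}\frac1L\sum_{x\le x'<x+L}v(x'),\qquad\mu=vv^* .
$$
Then $\beta_y\lesssim v^*/y$, and by (I) we have $\sum_{x\ge m}\mu(x)\lesssim\sum_{m\le x<n}v(x)^2$.

\begin{lemma}\label{lem_riccati}
With the principal branch for $g$, the functions $G$ and $r$ are well defined and analytic on $I'+i[0,y_0]$, and $|r|<1$.
For $y=0$ we have $e^{2\re G}(1-|r|^2)=1$, so that $\re G\ge0$.
Uniformly in $n$,
\begin{gather}
g=i\cA_{+-}\rho+O(v^2),\qquad r=\rho-i\cA_{-+}+O(v|\rho|+v^2),\label{eq_expand}\\
|r|\lesssim\beta_y,\qquad|g|\lesssim v\beta_y\lesssim\mu/y,\label{eq_basic}\\
2\re G(m)+\kappa\ep(m)\ge\sum_{m<x\le n}\log\Big(1+\frac y2\,\frac{|r(x)|^2}{1-|r(x)|^2}\Big).\label{eq_entropy}
\end{gather}
\end{lemma}

Proof.
We argue by downward induction on $x$.
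Suppose that $r'=r(x+1)$ satisfies $|r'|<1$.
Since $v$ is small, (\ref{eq_riccati}) determines $g(x)$ and $r(x)$, and (\ref{eq_expand}) holds.
For $y=0$ we have $N\in U(1,1)$, and hence $e^{2\re g(x)}(1-|r(x)|^2)=1-|r'|^2$.

Let $y>0$.
By Cauchy's estimates, $N(\theta+iy)-N(\theta)=O(yv)$, and the upper left entry of this difference is $O(yv^2)$.
The second entry of $N(\theta)\,{}^t(1,\rho)$ is $O(v+|\rho|)$. Therefore
$$
e^{2\re g(x)}(1-|r(x)|^2)=1-|\rho|^2+O(yv|\rho|+yv^2).
$$
We have $1-|\rho|^2\ge1-|r'|^2+y|r'|^2$, and the error is at most $y|r'|^2/2+O(yv^2)$.
As $1-|r'|^2+y|r'|^2/2\ge y/2$, we obtain
$$
e^{2\re g(x)}(1-|r(x)|^2)\ge(1-\kappa v(x)^2)\big(1-|r'|^2+y|r'|^2/2\big)>0 .
$$
This closes the induction, and multiplying over $x$ gives (\ref{eq_entropy}).
Finally, (\ref{eq_expand}) implies $|r(x)|\le e^{-y}|r(x+1)|+O(v(x))$, and (\ref{eq_basic}) follows.
\qed

\begin{lemma}\label{lem_sumrule}
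Uniformly in $n\ge m$, $0\le y\le y_0/2$ and $\lambda>0$,
$$
\Big|\int\chi(\theta)G(m,\theta+iy)d\theta\Big|\lesssim\ep(m),\qquad|\{\theta\in I\ ;\ |G(m,\theta)|>\lambda\}|\lesssim\ep(m)/\lambda .
$$
\end{lemma}

Proof.
Let $\chi^e$ be the extension (\ref{eq_ext}) of $\chi$, and put $F(\zeta)=\chi^e(\zeta)G(m,\zeta+iy)$.
We have $|\db\chi^e|\lesssim\im\zeta$, and $|G(m,\zeta+iy)|\lesssim\ep(m)/\im\zeta$ by (\ref{eq_basic}).
So $\|\db F\|_{L^1}\lesssim\ep(m)$, and the first estimate follows from Lemma \ref{lem_dbar}.
For $y=0$ we have $\re F\ge0$ on $\R$, so that $\|\re F\|_{L^1(\R)}\lesssim\ep(m)$.
Lemma \ref{lem_dbar} now gives the second estimate.
\qed

\subsection{Construction of Jost solutions}
For real $\theta$, put $P(x)=\diag(e^{i\Phi_+(x)},e^{i\Phi_-(x)})$ and
$$
\cL(m,n)=P(m)^{-1}(DK)(m)^{-1}\cdots(DK)(n-1)^{-1}P(n)\in U(1,1).
$$
Then $\cL(m,n)\cL(n,n')=\cL(m,n')$.
By the choice of $\Phi_s$ we have $\det\cL(m,n)=1+O(\ep(m))$.
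The first column of $\cL(m,n)$ is $e^{G(m)}\,{}^t(1,e^{i(\Phi_+-\Phi_-)(m)}r(m))$, where $|r(m)|^2\le2\re G(m)$, and (\ref{eq_conj}) determines the second column.
Thus, for real $\Theta$ and small $\delta$,
\begin{equation}\label{eq_diag}
|G(m)-i\Theta|+\ep(m)\le\delta\quad\Longrightarrow\quad\|\cL(m,n)-\diag(e^{i\Theta},e^{-i\Theta})\|\lesssim\delta^{1/2}.
\end{equation}

\begin{lemma}\label{lem_jost}
There is a sequence $n_l\to\infty$ such that $\cL(x,\infty)=\lim_l\cL(x,n_l)$ exists for a.e. $\theta\in I$ and all $x\ge x_0$.
Moreover, $\cL(x,\infty)\to1$ in measure on $I$ as $x\to\infty$.
\end{lemma}

Proof.
By Lemma \ref{lem_sumrule} and (\ref{eq_diag}), $\cL(m,n)\to1$ in measure as $m\to\infty$, uniformly in $n\ge m$.
Choose $n_l$ so that $\|\cL(n_l,n_{l+1})-1\|\le2^{-l}$ outside a set of measure $2^{-l}$.
By the Borel-Cantelli lemma the product of these matrices converges a.e., and $\cL(n_l,\infty)\to1$ a.e.
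The last assertion follows from $\cL(x,\infty)=\cL(x,n_l)\cL(n_l,\infty)$.
\qed

\medskip

We define the \textit{Jost solutions} near $+\infty$ by
$$
X^s(x)=P(x)\cL(x,\infty){\bf n}_s,\qquad u_s(x)=\Xi(x)X^s(x).
$$
They satisfy $\langle u_s,u_{s'}\rangle_x=s\delta_{ss'}$.
Under (B-2) they are characterized, for a.e. $\theta$, by the condition that $u_s-e^{i\Lambda_s}w_s\to0$ in measure as $x\to\infty$.
In that case they do not depend on $I$.

\subsection{Estimates in $\cB^*$}
\begin{lemma}\label{lem_cesaro}
The following hold for a.e. $\theta\in I$. \\
(1) Let $y>0$ be small. A solution of (\ref{eq_normal}) at $\theta+iy$ which is square summable at $+\infty$ is parallel, at each $x$, to a vector ${}^t(1,r(x,\theta+iy))$, where $r(x,\theta+iy)\to X_-^+(x)/X_+^+(x)$ as $y\downarrow0$. \\
(2) $R^{-1}\sum_{x_0\le x<R}|X_-^+(x)|^2\to0$ as $R\to\infty$.
\end{lemma}

Proof.
By (\ref{eq_basic}) and Montel's theorem we may assume that, along $n=n_l$, the functions $G(x,\cdot)$ and $r(x,\cdot)$ converge locally uniformly for $y>0$.
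In this proof $G$ and $r$ denote the limits.
They define a solution by (\ref{eq_Gr}), and it decays exponentially, since $|G|\lesssim1/y$ and $\im(\Phi_+(x+1)-\Phi_+(x))\ge y/4$.
As $|\det T|=1$, a decaying solution is unique up to a factor.
The approximants of $r(x,\cdot)$ are bounded by $1$, and on $I$ they converge a.e. to $X_-^+(x)/X_+^+(x)$.
We pass to the limit in their Poisson representation on the rectangle $I+i[0,y_0/2]$ and apply Fatou's theorem.
This proves (1).

Put $\varrho_y(x)=|r|^2/(1-|r|^2)$, evaluated at $(x,\theta+iy)$.
We claim that for a.e. $\theta$
\begin{equation}\label{eq_rho}
\lim_{y\downarrow0}\ y\sum_{x\ge x_0}\varrho_y(x)=0 .
\end{equation}
By (\ref{eq_entropy}), the harmonic function $h_m=2\re G(m,\cdot)+\kappa\ep(m)$ is non-negative.
So it has boundary values $h_m(\theta)$ a.e., and $\int_Ih_m\lesssim\ep(m)$ by Lemma \ref{lem_sumrule} and Fatou's lemma.
For each fixed $x$ we have $y\varrho_y(x)\to0$ by (1), because $|X_-^+|<|X_+^+|$.
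Hence (\ref{eq_entropy}) yields
$$
\limsup_{y\downarrow0}\sum_{x\ge x_0}\log(1+y\varrho_y(x)/2)\le\inf_mh_m(\theta)=0\quad\text{a.e.},
$$
which implies (\ref{eq_rho}).

Fix such a $\theta$ and a small $\delta>0$. Put $y=\delta/R$ and let $R\to\infty$.
Let $Z$ be the decaying solution at $\theta+iy$ with $Z_+(x_0)=X_+^+(x_0)$, so that $Z(x_0)\to X^+(x_0)$.
With $j=(\sigma Z,Z)$ we have $|Z_-|^2=j\varrho_y$ and $|Z|^2=j(1+2\varrho_y)$. Moreover,
\begin{equation}\label{eq_approx}
Z(x+1)=(DK)(x,\theta)Z(x)+O(y|Z(x)|).
\end{equation}
It follows that $j(x+1)=j(x)\{1+O(y+y\varrho_y(x))\}$.
By (\ref{eq_rho}) we get $1/2\le j(x)\le2$ for $x\le R$, and then
$$
y\sum_{x<R}|Z_-(x)|^2=o(1),\qquad y\sum_{x<R}|Z(x)|^2\le2\delta+o(1).
$$

Let $W(x)$ be the matrix with the columns $Z(x)$ and $\Delta(x)\widetilde{Z(x)}$, where $\Delta(x)=\prod_{x_0\le x'<x}\det(DK)(x',\theta)$.
By (\ref{eq_conj}), both columns satisfy (\ref{eq_approx}).
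Also $|\det W|=j$, so that $\|W^{-1}\|\lesssim|Z|$.
Write $X^+(x)=W(x)z(x)$. Then
$$
z(x+1)=\{1+O(y|Z(x)|^2)\}z(x),\qquad z(x_0)={\bf n}_++o(1).
$$
Thus $z(x)={\bf n}_++O(\delta)+o(1)$ for $x\le R$, and $|X_-^+|\lesssim|Z_-|+(\delta+o(1))|Z|$.
We conclude that $\limsup_RR^{-1}\sum_{x<R}|X_-^+(x)|^2\lesssim\delta^2$.
Since $\delta$ is arbitrary, (2) follows.
\qed

\section{Generalized eigenfunction for position-dependent QW}
Let $\cN(\theta)$ be the space of all solutions of $Uu=e^{i\theta}u$ on $\Z$, with no condition on their growth.

\begin{theorem}\label{thm_stat}
Assume (B-1). For a.e. $\theta\in J$ there are real phases $\varphi_\pm(x,\theta)$, with $\varphi_s(x+1)-\varphi_s(x)\to\xi_s(\theta)$ as $|x|\to\infty$, such that the following hold. \\
(1) $\cN(\theta)\subset\cB^*$. For each $u\in\cN(\theta)$ there are unique $u^{in},u^{out}\in\C^2$ such that, modulo $\cB_0^*$,
\begin{equation}\label{eq_expansion}
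u(x)=\begin{cases}
u_+^{in}e^{i\varphi_+(x)}e_++u_-^{out}e^{i\varphi_-(x)}e_-,&x>0,\\
u_+^{out}e^{i\varphi_+(x)}e_++u_-^{in}e^{i\varphi_-(x)}e_-,&x<0.
\end{cases}
\end{equation}
(2) The maps $u\mapsto u^{in}$ and $u\mapsto u^{out}$ are bijections onto $\C^2$. The S-matrix $\hS(\theta):u^{in}\mapsto u^{out}$ is unitary, and
$$
\lim_{R\to\infty}\frac1R\sum_{|x|<R}|u(x)|^2=2k'(\theta)|u^{in}|^2 .
$$
(3) Define $\psi_s^\pm\in\cN(\theta)$ by $(\psi_s^+)^{out}=(\psi_s^-)^{in}={\bf n}_s$, and put $(\cF_\pm(\theta)f)_s=(2\pi)^{-1/2}(f,\psi_s^\pm)$ for $f\in\cB$. Then $\cF_+(\theta)=\hS(\theta)\cF_-(\theta)$ and
$$
\cF_\pm(\theta)\cB=\C^2,\qquad\{u\in\cB^*\ ;\ (U-e^{i\theta})u=0\}=\cF_\pm(\theta)^*\C^2 .
$$
(4) The maps $(\cF_\pm f)(\theta)=\cF_\pm(\theta)f$ extend to partial isometries $\cH\to L^2(J;\C^2)$ with initial space $\cH_{ac}(U)$, and $\cF_\pm U=e^{i\theta}\cF_\pm$. \\
Under (B-2), we normalize the phases so that $e^{i(\varphi_s-\xi_sx-\Lambda_s)}\to1$ in measure on $J$ as $|x|\to\infty$.
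\end{theorem}

Proof.
We cover $J$ by countably many intervals $I$ and argue on each of them.
Let $e^{i\varphi_s}=X_s^s/|X_s^s|$ for large $x$.
Since $P\cL\in U(1,1)$, we have $|X_+^-|=|X_-^+|$ and $|X_s^s|^2=1+|X_-^+|^2$.
So Lemma \ref{lem_cesaro} (2) shows that $u_s-e^{i\varphi_s}e_s\in\cB_0^*$ near $+\infty$.
From $|X_{-s}^s|<|X_s^s|$ and $K\to1$ we get $X_s^s(x+1)/X_s^s(x)\to e^{i\xi_s}$.
This gives the stated behavior of $\varphi_s$.
The normalization under (B-2) comes from Lemma \ref{lem_jost}.
By reflection we obtain Jost solutions $\check u_s$ near $-\infty$ with the same properties.

Each $u\in\cN(\theta)$ can be written as
\begin{equation}\label{eq_exact}
u=u_+^{in}u_++u_-^{out}u_-\ \text{ near }+\infty,\qquad u=u_+^{out}\check u_++u_-^{in}\check u_-\ \text{ near }-\infty .
\end{equation}
This proves (\ref{eq_expansion}) and $u\in\cB^*$.
Conservation of the current, (\ref{eq_green}), gives $|u^{in}|=|u^{out}|$.
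The ratios of consecutive terms of $e^{i(\varphi_+-\varphi_-)}$ tend to $e^{2ik}\ne1$, so its Ces\`aro means tend to $0$.
Hence the limit in (2) equals $k'(|u^{in}|^2+|u^{out}|^2)$.
The same computation shows that the coefficients in (\ref{eq_expansion}) are unique.

On a large box $[-n,n]$ the equation imposes $4n$ conditions on $4n+2$ unknowns, and each solution extends to $\Z$.
So $\dim\cN(\theta)\ge2$.
If $u^{in}=0$ or $u^{out}=0$, then $u$ has finite support.
Thus $u=0$ unless $e^{i\theta}$ is one of the countably many eigenvalues of $U$.
This proves (2).
Assertion (3) follows, since $\psi_+^\pm,\psi_-^\pm$ is a basis of $\cN(\theta)\subset\cB^*$.

For (4), let $f$ be finitely supported with spectral measure $\nu_f$.
Put $z=e^{i(\theta+iy)}$ and $u^y=(U-z)^{-1}f$.
The entries of $u^y$ are Cauchy transforms of measures, so for a.e. $\theta$ they converge as $y\downarrow0$ to those of a sequence $u$ with $(U-e^{i\theta})u=f$.
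By Lemma \ref{lem_cesaro} (1) and its reflection, $u=c_+u_+$ near $+\infty$ and $u=c_-\check u_-$ near $-\infty$ for some constants $c_\pm$.
Unitarity gives
$$
(1-|z|^2)\|u^y\|^2=2\re(zu^y,f)+\|f\|^2,
$$
and the left-hand side is the Poisson integral of $\nu_f$.
Letting $y\downarrow0$ and using (\ref{eq_green}) with $u'=u$, we get
$$
2\pi\frac{d\nu_f}{d\theta}=2\re(e^{i\theta}u,f)+\|f\|^2=|c_+|^2+|c_-|^2\quad\text{a.e.}
$$
On the other hand, (\ref{eq_green}) with $u'=\psi_s^-$ gives $e^{-i\theta}(f,\psi_s^-)=c_s$.
Therefore $d\nu_f/d\theta=|\cF_-(\theta)f|^2=|\cF_+(\theta)f|^2$ a.e. on $J$.
The spectrum of $U$ outside $e^{iJ}$ is countable, so $\|\cF_\pm f\|$ is the norm of the absolutely continuous part of $f$.
The intertwining relation follows from $U^*\psi_s^\pm=e^{-i\theta}\psi_s^\pm$.
\qed

\section{Wave operator and scattering matrix}
\subsection{Modified wave operators}
We now assume (B-2).
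At time $t$, a free particle with labels $(\theta,s)$ is located near $\varsigma n_t(\theta)$, where
$$
\varsigma=-s\sgn t,\qquad n_t(\theta)=\lceil|t|/k'(\theta)\rceil .
$$
Let $B_s(x,\theta)=(A(x)w_{-s}(x,\theta),w_s(x,\theta))$ be the first order backscattering amplitude of the site $x$.
We define $\Theta_t=\Theta_t^{(1)}+\Theta_t^{(2)}$ by
\begin{align*}
\Theta_t^{(1)}(\theta,s)&=\sgn t\sum_{1\le x<n_t(\theta)}(A(\varsigma x)e_s(\theta),e_s(\theta))=\Lambda_s(\varsigma n_t(\theta),\theta),\\
\Theta_t^{(2)}(\theta,s)&=\im\sum_{n_t(\theta)\le x<x'<|t|}B_s(\varsigma x,\theta)\overline{B_s(\varsigma x',\theta)} .
\end{align*}
The first term is the Dollard phase.
The second accounts for double reflections from the part of the light cone that lies ahead of the particle.
It vanishes if $q=0$.
We regard $e^{i\Theta_t}$ as a multiplication operator on $L^2(J;\C^2)$.

\begin{theorem}\label{thm_wave}
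Assume (B-2). \\
(1) The modified wave operators
$$
W_\pm=\mathop{\text{\rm s-lim}}_{t\to\pm\infty}U^{-t}U_0^t\,\cF_0^*e^{i\Theta_t}\cF_0
$$
exist and are equal to $\cF_\pm^*\cF_0$. They are unitary from $\cH$ onto $\cH_{ac}(U)$, and $UW_\pm=W_\pm U_0$. \\
(2) The operator $\cF_0W_+^*W_-\cF_0^*$ is the multiplication by the S-matrix $\hS(\theta)$ of Theorem \ref{thm_stat}. \\
(3) Let $\hS_n(\theta)$ be the ordinary S-matrix, with respect to the plane waves $w_\pm$, of the walk whose coin is $C(x)$ for $|x|<n$ and $C_0$ elsewhere. Then, in measure on $J$,
$$
\hS=\lim_{n\to\infty}\diag(e^{-i\Lambda_+(-n)},e^{-i\Lambda_-(n)})\ \hS_n\ \diag(e^{i\Lambda_+(n)},e^{i\Lambda_-(-n)}).
$$
(4) If (\ref{eq_log}) holds, then (1) remains true with $\Theta_t^{(1)}$ in place of $\Theta_t$.
\end{theorem}

\subsection{Jost solutions along classical trajectories}\label{ss_traj}
In this subsection $q>0$, $t\to+\infty$, and $k''\ne0$ on $I'$. Put
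$$
\eta=t^{-1/2},\qquad\theta_j=j\eta\in I',\qquad x_j=n_t(\theta_j).
$$
The points $x_j$ are monotone in $j$, their spacing is comparable to $1/\eta$, and $t\lesssim x_j<t$.
For $R\ge1$, we equip
$$
\Omega_R=\{(j,\theta)\ ;\ \theta\in I,\ |\theta-\theta_j|\le R\eta\}
$$
with the product of the counting and Lebesgue measures.
Its total measure is $O(R)$.
For fixed $L$, the sums $\delta_j(L)=\sum_{|x-x_j|\le L/\eta}v(x)$ satisfy
\begin{equation}\label{eq_delta}
\sum_j\eta\,\delta_j(L)\lesssim L\eta\sum_{1\le x\le2t}v(x)\to0,
\end{equation}
because $v\in\ell^2$.
Hence $\delta_j(L)\to0$ in measure on $\Omega_R$.

We use $G$ and $r$ from \S 3.1 with $n=t$, and we put $m=\min_jx_j$ and $\ep=\sum_{m\le x<t}v(x)^2\to0$.
The lowest order approximations of $r$, $g$ and $G$ are
\begin{gather*}
r_0(x)=-i\sum_{x\le x'<t}\cA_{-+}(x')e^{2ik(x'-x)},\\
g_0(x)=i\cA_{+-}(x)e^{2ik}r_0(x+1)+\tfrac12\cA_{+-}(x)\cA_{-+}(x),\qquad Q(x)=\sum_{x\le x'<t}g_0(x').
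\end{gather*}
They obey the bounds (\ref{eq_basic}) as well.
For real $\theta$ we have $B_+=\overline{B_-}=e^{-2ikx}\cA_{+-}$, and so
$$
\re Q(x)=\tfrac12|r_0(x)|^2,\qquad s\im Q(n_t(\theta),\theta)=\Theta^{(2)}_{-st}(\theta,s).
$$
The function $\cA_{-+}$ is a linear combination of the entries of $A(x)$ with coefficients analytic in $\theta$.
Thus by (II), $r^*(\theta)=\sup_{x\ge m}|r_0(x,\theta)|$ satisfies $\|r^*\|^2_{L^2(I')}\lesssim\ep$.
For real $\theta$ and $m\le x,x'\le t$ with $|x-x_j|,|x'-x_j|\le L/\eta$, we also have
\begin{equation}\label{eq_local}
|G(x)-G(x')|+|Q(x)-Q(x')|\lesssim\delta_j(L)(1+r^*(\theta)).
\end{equation}

\begin{lemma}\label{lem_key}
We have $G(n_t(\theta),\theta)-i\im Q(n_t(\theta),\theta)\to0$ in measure on $I$.
If (\ref{eq_log}) holds, then also $Q(n_t(\theta),\theta)\to0$ in measure on $I$.
\end{lemma}

Proof.
In this proof we replace $v$ by $0$ outside $[m,t)$.

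\textit{Step 1: good points.}
Call $j$ good if
\begin{equation}\label{eq_good}
\sum_{|x-x_j|\le L}v(x)^2\le L/t\quad\text{for all }L\ge1/\eta .
\end{equation}
If $j$ is not good, the maximal function of $v^2$ is $\gtrsim1/t$ on $\{|x-x_j|\le1/\eta\}$.
These sets have bounded overlap, so by (I) there are $O(\ep t\eta)=O(\ep/\eta)$ such $j$.
List the good points $x_j$ as $x^{0}<\dots<x^{l_*}$, and let $\theta^0,\dots,\theta^{l_*}$ be the corresponding $\theta_j$.
Let $\omega_l$ be the interval between $\theta^l$ and $\theta^{l+1}$, and $d_l\ge\eta$ its length.
Then $x^{l+1}-x^l\lesssim td_l$.
All of $I$, except for a set of measure $O(\ep)$, is covered by the intervals $\omega_l$ with $d_l=\eta$.

\textit{Step 2: increments.}
Put $H=G-Q$, $H_l=H(x^l)-H(x^{l+1})$ and $\mu_l=\sum_{x^l\le x<x^{l+1}}\mu(x)$, so that $\sum_l\mu_l\lesssim\ep$.
We claim that at the point $\theta+iy$
\begin{equation}\label{eq_incr}
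|H_l|\lesssim\mu_l/y\quad(y>0),\qquad|H_l|\lesssim\mu_l\big(1+d_l^{1/2}y^{-3/2}\big)\quad(y\ge d_l).
\end{equation}
The first bound follows from (\ref{eq_basic}).
For the second, (\ref{eq_expand}) and (\ref{eq_basic}) give
$$
|r(x)-r_0(x)|\le e^{-y}|r(x+1)-r_0(x+1)|+O(v(x)\beta_y(x)),
$$
and hence
\begin{equation}\label{eq_gg0}
|g(x)-g_0(x)|\lesssim v(x)^2+v(x)\sum_{x'>x}v(x')\beta_y(x')e^{-y(x'-x)} .
\end{equation}
Let $x^l\le x<x^{l+1}$ and $y\ge d_l$.
By (\ref{eq_good}) at $x^l$, the sum of $v^2$ over $[x,x+L]$ is $\lesssim d_l+L/t$ for every $L$. Therefore
$$
\sum_{x''\ge x}v(x'')^2e^{-y(x''-x)/2}\lesssim d_l+\frac1{ty}\lesssim d_l .
$$
The Cauchy-Schwarz inequality now gives $\beta_y(x')\lesssim(d_l/y)^{1/2}e^{y(x'-x)/4}$ for $x'\ge x$.
So the last sum in (\ref{eq_gg0}) is $\lesssim(d_l/y)^{1/2}v^*(x)/y$.
This proves (\ref{eq_incr}).

\textit{Step 3: interpolation between the good points.}
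Let $\chi_l:\R\to[0,1]$ be smooth, equal to $1$ on the side of $\omega_l$ adjacent to $\theta^l$ and to $0$ on the other side, with $|\chi_l'|\lesssim d_l^{-1}$ and $|\chi_l''|\lesssim d_l^{-2}$. Put
$$
H^\flat(\theta)=H(x^{l_*},\theta)+\sum_{l<l_*}\chi_l(\theta)H_l(\theta),
$$
and define $G^\flat$ and $Q^\flat$ in the same way.
On $\omega_l$ we have $H^\flat=\chi_lH(x^l)+(1-\chi_l)H(x^{l+1})$.
Outside these intervals $H^\flat$ equals $H(x^0)$ or $H(x^{l_*})$.
In particular
\begin{equation}\label{eq_pos}
\re G^\flat\ge0,\qquad0\le\re Q^\flat\le(r^*)^2 .
\end{equation}
With the extensions (\ref{eq_ext}), the function
$$
F=\chi^e\Big(H(x^{l_*})+\sum_l\chi_l^eH_l\Big)
$$
extends $\chi H^\flat$ to the upper half plane.
The expression in parentheses is $O(\ep/y)$, and $\db\chi^e=O(y)$.
The function $\db\chi_l^e$ is supported over $\omega_l$ and is $O(d_l^{-1}\min(y/d_l,1))$.
So (\ref{eq_incr}) yields
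$$
\|\db F\|_{L^1}\lesssim\ep+\sum_l\mu_l\Big(\int_0^{d_l}\frac{dy}{d_l}+\int_{d_l}^1\big(1+d_l^{1/2}y^{-3/2}\big)dy\Big)\lesssim\ep .
$$
By Lemma \ref{lem_dbar}, $|\int\chi H^\flat|\lesssim\ep$.
Together with (\ref{eq_pos}) this gives $\int\chi\re G^\flat\lesssim\ep$, and then $\|\re F\|_{L^1(\R)}\lesssim\ep$.
Applying Lemma \ref{lem_dbar} again, we find that $H^\flat\to0$ in measure on $I$.

If $\theta\in\omega_l$ and $d_l=\eta$, then $x^l\le n_t(\theta)\le x^{l+1}\le x^l+O(1/\eta)$.
By Step 1, (\ref{eq_delta}) and (\ref{eq_local}), it follows that $H(n_t(\theta),\theta)\to0$ in measure.
Since $0\le\re Q\le(r^*)^2$, the first assertion is proved.

For the second, repeat Step 3 with $Q$ in place of $H$, using only the first bound in (\ref{eq_incr}).
This gives $\|\db F\|_{L^1}\lesssim\ep\log t$, which tends to $0$ under (\ref{eq_log}).
\qed

\begin{lemma}\label{lem_slow}
There are real numbers $\vartheta_{j,s}$, depending on $t$, such that for fixed $R$ and $L$ and for $s=\pm$,
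$$
\Theta_{-st}(\theta,s)-\vartheta_{j,s}\to0,\qquad\max_{|x-x_j|\le L/\eta}|u_s(x,\theta)-e^{i\vartheta_{j,s}}w_s(x,\theta)|\to0
$$
in measure on $\Omega_R$.
\end{lemma}

Proof.
We may take $L$ so large that $|n_t(\theta)-x_j|\le L/\eta$ on $\Omega_R$. Then
$$
|\Lambda_s(n_t(\theta),\theta)-\Lambda_s(x_j,\theta_j)|\lesssim\delta_j(L)+R\eta\sum_{1\le x<t}v(x),
$$
and this tends to $0$ in measure by (\ref{eq_delta}).
In view of (\ref{eq_local}), the first assertion will follow once we approximate $Q(x_j,\theta)$ by a number independent of $\theta$.

By polarization, $Q(x_j,\theta)$ is a sum of a fixed number of terms $c_f(\theta)Q_{f,j}(2k(\theta))$.
Here $c_f$ is smooth, $f$ is a linear combination of the entries of $A$ restricted to $[m,t)$, and
$$
Q_{f,j}(\zeta)=\frac12\sum_{x\ge x_j}|f(x)|^2+\sum_{x_j\le x<x'}f(x)\overline{f(x')}e^{i\zeta(x'-x)} .
$$
For real $\zeta$ we have $0\le\re Q_{f,j}(\zeta)\le f^*(\zeta)^2$, where $f^*(\zeta)=\sup_{x}|\sum_{x'\ge x}f(x')e^{-i\zeta x'}|$.
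Put $\zeta_j=2k(\theta_j)+i\eta$.
The sum over $j$ of $\eta$ times the periodic Poisson kernel at $\zeta_j$ is bounded.
So (II) gives
$$
\sum_j\eta\re Q_{f,j}(\zeta_j)\lesssim\|f^*\|^2_{L^2(0,2\pi)}\lesssim\ep .
$$
On $\{|\theta-\theta_j|\le R\eta\}$, the harmonic measure at $\zeta_j$ is comparable to $d\theta/\eta$, with constants depending on $R$.
Hence (III) shows that $Q_{f,j}(2k(\theta))-Q_{f,j}(\zeta_j)\to0$ in measure on $\Omega_R$.
Also $|Q_{f,j}(\zeta_j)|\lesssim\ep/\eta$, so replacing $c_f(\theta)$ by $c_f(\theta_j)$ costs $O(R\ep)$.
The first assertion therefore holds with
$$
\vartheta_{j,s}=\Lambda_s(x_j,\theta_j)+s\im\sum_fc_f(\theta_j)Q_{f,j}(\zeta_j).
$$

Write $\cL(n_t,\infty)=\cL(n_t,t)\cL(t,\infty)$.
By Lemma \ref{lem_key}, (\ref{eq_diag}) and Lemma \ref{lem_jost},
$$
X^s(n_t(\theta),\theta)-e^{i\xi_sn_t(\theta)+i\Theta_{-st}(\theta,s)}{\bf n}_s\to0
$$
in measure.
Between two points of $\{|x-x_j|\le L/\eta\}$, the propagator of (\ref{eq_normal}) differs from the corresponding power of $D$ by at most $e^{\kappa\delta_j(L)}-1$.
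Since $\Xi\to[e_+\ e_-]$, the second assertion follows.
\qed

\subsection{Proof of Theorem \ref{thm_wave}}
Put $\mathcal W_t=U^{-t}U_0^t\cF_0^*e^{i\Theta_t}$.
This operator is unitary, and $\|\cF_\pm^*\|\le1$.
So $\mathcal W_t\phi\to\cF_\pm^*\phi$ as $t\to\pm\infty$ provided that
\begin{equation}\label{eq_goal}
(\cF_\pm\mathcal W_t\phi,\phi)\to\|\phi\|^2 .
\end{equation}
It is enough to check this for a total set of $\phi$.
We take $\phi$ with a single non-zero component $s$, and identify $\phi$ with this component.
By reflection we may assume that $\varsigma=+1$, that is, $t=-s|t|$.
Then (\ref{eq_exact}) and the unitarity of $\hS$ show that near $+\infty$
\begin{equation}\label{eq_psi}
\psi_s^\pm=u_s+z(\theta)u_{-s},\qquad|z(\theta)|\le1 .
\end{equation}

First let $q=0$.
Then we can take $e_s={\bf n}_s$, and $\Theta_t(\theta,s)=\Lambda_s(|t|)$ does not depend on $\theta$.
Let $\phi=\cF_0f$ with $f$ finitely supported.
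Up to a phase, $U_0^tf$ is the translate of $f$ by $|t|$, and it is orthogonal to $w_{-s}$.
By (\ref{eq_psi}) and Lemma \ref{lem_jost}, $(\cF_\pm\mathcal W_t\phi)_s\to\phi$ in measure.
These functions are bounded in $L^2$, so (\ref{eq_goal}) follows.

Now let $q>0$, and let $\phi$ be smooth and supported in the interior of an interval $I$ as in \S\ref{ss_traj}.
We use the notation of that subsection with $|t|$ in place of $t$.
By a smooth partition of unity at the scale $\eta$, write $\phi=\sum_j\phi_j$ with $\phi_j$ supported in $\{|\theta-\theta_j|\le\eta\}$.
Put $f_j=U_0^t\cF_0^*\phi_j$ and
$$
E_j(\theta)=e^{i\vartheta_{j,s}-it\theta}(\cF_\pm f_j)_s(\theta)-\phi_j(\theta).
$$
By Lemma \ref{lem_slow} and bounded convergence, $\|\mathcal W_t\phi-U^{-t}\sum_je^{i\vartheta_{j,s}}f_j\|\to0$.
Hence (\ref{eq_goal}) follows from
\begin{equation}\label{eq_goal2}
\sum_j\int_I|E_j(\theta)|d\theta\to0 .
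\end{equation}

We first localize $f_j$.
Up to a term independent of $\theta$, the phase $t\theta+\xi_sx$ in the integral defining $f_j(x)$ equals
$$
sk(\theta)(x-x_j)+s\big(k(\theta)x_j-|t|\theta\big).
$$
On the support of $\phi_j$, the first two derivatives of the last term are $O(\eta^{-1})$ and $O(\eta^{-2})$.
Two integrations by parts in the variable $k$ give
\begin{equation}\label{eq_packet}
|f_j(x)|\lesssim\eta(1+\eta|x-x_j|)^{-2}.
\end{equation}
In particular $\sum_j|f_j(x)|^2\lesssim\eta^2$.
Since $\|(U_0-e^{i\theta_j})f_j\|^2\lesssim\eta^3$ and there are $O(1/\eta)$ indices,
$$
\sum_j\|(U-e^{i\theta_j})f_j\|^2\lesssim\eta^2+\sum_j\|vf_j\|^2\lesssim\eta^2 .
$$
By Theorem \ref{thm_stat} (4) and two applications of the Cauchy-Schwarz inequality,
\begin{equation}\label{eq_far}
\sum_j\int_{\theta\in I,\ |\theta-\theta_j|>R\eta}|E_j|d\theta\lesssim(R\eta)^{-1/2}\sum_j\|(U-e^{i\theta_j})f_j\|\lesssim R^{-1/2}.
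\end{equation}

It remains to treat $\Omega_R$ for fixed $R$.
Split $f_j=f_j'+f_j''$, where $f_j'$ is the restriction to $\{|x-x_j|\le L/\eta\}$.
By (\ref{eq_packet}), $\|f_j'\|_{\ell^1}\lesssim1$ and $\sum_j\|f_j''\|^2\lesssim L^{-3}$.
By (\ref{eq_psi}) and Lemma \ref{lem_slow},
$$
(\cF_\pm f_j')_s-e^{-i\vartheta_{j,s}}(\cF_0f_j')_s-\overline ze^{-i\vartheta_{j,-s}}(\cF_0f_j')_{-s}\to0
$$
in measure on $\Omega_R$.
Replacing $f_j'$ by $f_j$ changes the left-hand side by $O(L^{-3/2})$ in $L^2(\Omega_R)$.
It also turns it into $e^{it\theta-i\vartheta_{j,s}}E_j$, because $(\cF_0f_j)_s=e^{it\theta}\phi_j$ and $(\cF_0f_j)_{-s}=0$.
As $L$ is arbitrary, $E_j(\theta)\to0$ in measure on $\Omega_R$.
Moreover $\sum_j\|E_j\|^2_{L^2}\lesssim1$, so the convergence holds in $L^1(\Omega_R)$.
Together with (\ref{eq_far}), this proves (\ref{eq_goal2}).

We have shown that $W_\pm=\cF_\pm^*\cF_0$.
A strong limit of unitary operators is an isometry, so $\cF_\pm\cF_\pm^*=1$.
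The rest of (1) follows from Theorem \ref{thm_stat} (4).
Assertion (2) follows from $\cF_+\cF_-^*=\hS\cF_-\cF_-^*=\hS$, and (4) from the second part of Lemma \ref{lem_key}.

For (3), take $u\in\cN(\theta)$ and continue its restriction to $\{|x|<n\}$ as a solution for the truncated walk.
The vector $Y(n)$ is unchanged.
So the coefficients of $w_+$ and $w_-$ on the right are the entries of
$$
\diag(e^{i\Lambda_+(n)},e^{i\Lambda_-(n)})\,\cL(n,\infty)\ {}^t(u_+^{in},u_-^{out}),
$$
and similarly on the left.
The unitary matrix $\hS_n$ maps the incoming coefficients to the outgoing ones, and $\cL(n,\infty)\to1$ in measure.
This proves (3).
\qed

\section{Sharpness}
We shall use the following fact. If $q>0$, then
\begin{equation}\label{eq_overlap}
(e_-,e_+)=(1+e^{2ik})\,e_-^{(0)}\overline{e_+^{(0)}}\ne0\quad\text{whenever }\cos k\ne0 .
\end{equation}
The equality expresses the $\sigma$-orthogonality of the vectors $\Gamma_0e_s={}^t(e^{i(\theta-\xi_s)}e_s^{(0)},e_s^{(1)})$.
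We have $e_s^{(0)}\neq0$ because the off-diagonal entries of $\widehat U_0$ do not vanish.

\subsection{Necessity of the quadratic term}
\begin{theorem}\label{thm_counter}
Let $q>0$. There is a real sequence $V\in\ell^2$, with $V(x)=O((|x|\log|x|)^{-1/2})$, for which the coin $C(x)=e^{iV(x)}C_0$ has the following properties. \\
(1) Neither $U^{-t}U_0^t$ nor $U^{-t}U_0^t\cF_0^*e^{i\Theta_t^{(1)}}\cF_0$ converges strongly as $t\to+\infty$ or as $t\to-\infty$. \\
(2) No real phase $\Theta'_t(\theta,s)$ that is odd in $A$, used in place of $\Theta_t$, gives wave operators with range in $\cH_{ac}(U)$ for both $V$ and $-V$.
\end{theorem}

Proof.
Fix $I\subset I'$ with $\cos k\ne0$ on $I'$.
For a large integer $\tau$, put $\eta=\tau^{-1/2}$, $\theta_j=j\eta$, $x_j=n_\tau(\theta_j)$ and $k_j=k(\theta_j)$.
Let $h\in C_0^\infty(\R)$ be real and non-zero, and define
$$
V_\tau=\sum_{\theta_j\in I}V^j,\qquad V^j(x)=(\tau\log\tau)^{-1/2}h(\eta(x-x_j))\cos(2k_jx).
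$$
If the support of $h$ is a small neighborhood of $0$, the pieces $V^j$ have disjoint supports in $\{\tau\lesssim x<\tau\}$.
Moreover $\|V_\tau\|^2\lesssim1/\log\tau$.
We take $V=\sum_{l\ge l_0}V_{\tau_l}$ with $\tau_l=2^{2^l}$ and $l_0$ large.
This sequence has the stated decay.

For $\theta\in I$, the numbers $2k_j$, $4k_j$ and $2(k+k_j)$ stay away from $2\pi\Z$.
So summation by parts gives $\sum_xV^j(x)=O(\tau^{-2})$ and
\begin{equation}\label{eq_pieces}
\|V^j\|_{\ell^1}\lesssim(\log\tau)^{-1/2},\qquad\Big|\sum_xV^j(x)e^{2ikx}\Big|\lesssim\frac{(\log\tau)^{-1/2}}{(1+|\theta-\theta_j|/\eta)^2}.
\end{equation}
In particular the series $\sum_xV(x)$ converges.
Hence $\Theta_t^{(1)}$ converges pointwise as $t\to\pm\infty$.

Let $\theta$ be an interior point of $I$, and take $s=-\sgn t$.
For $|t|=\tau=\tau_l$ with $l$ large,
$$
\Theta_t^{(2)}(\theta,s)=s|(e_-,e_+)|^2\ \im\sum_{n_\tau(\theta)\le x<x'}V_\tau(x)V_\tau(x')e^{2ik(x'-x)} .
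$$
By (\ref{eq_pieces}), the pairs $x,x'$ in different pieces contribute $O(1/\log\tau)$ to the sum.
So do the pieces with $|\theta-\theta_j|\lesssim\eta$, which include any piece cut by $n_\tau(\theta)$.
Since $n_\tau$ is monotone, the remaining pieces are those with $\theta_j$ on one fixed side of $\theta$.

Put $h_2(u)=\int h(u')h(u'+u)du'$.
By Poisson summation, uniformly in $n$,
$$
\sum_xV^j(x)V^j(x+n)=\frac\eta{2\log\tau}h_2(\eta n)\cos(2k_jn)+O(\tau^{-3}),
$$
and both the sum and the main term vanish unless $|n|\lesssim1/\eta$.
Two summations by parts show that
$$
\sum_{n\ge1}h_2(\eta n)e^{i\delta n}=\frac{ih_2(0)}\delta+O\Big(1+\frac\eta{\delta^2}\Big),\qquad0<|\delta|\le\pi .
$$
So the contribution of the $j$-th piece to the double sum is
$$
\frac\eta{4\log\tau}\Big\{\frac{i\|h\|_{L^2}^2}{2(k-k_j)}+O\Big(1+\frac\eta{|\theta-\theta_j|^2}\Big)\Big\}.
$$
The error terms add up to $O(1/\log\tau)$.
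The one-sided sum of $\eta/(k-k_j)$ equals $\pm\log\tau/(2k')+O(1)$.
Therefore, along $|t|=\tau_l$,
$$
\Theta_t^{(2)}(\theta,s)\to\Theta_\infty(\theta)=\pm\frac{\|h\|_{L^2}^2|(e_-,e_+)|^2}{16k'(\theta)} .
$$
By (\ref{eq_overlap}), we have $0<|\Theta_\infty|<\pi$ on $I$ if $h$ is small enough.
On the other hand, fix an integer $n_0>\max_Ik'$.
Along $|t|=n_0\tau_l$ we have $\Theta_t^{(2)}(\theta,s)=0$ for large $l$, since $V$ vanishes on $[n_t(\theta),|t|)$.

For any real phase $\Theta_t'$,
$$
U^{-t}U_0^t\cF_0^*e^{i\Theta_t'}\phi=\mathcal W_te^{i(\Theta_t'-\Theta_t)}\phi,
$$
and $\mathcal W_t$ converges strongly to the isometry $\cF_\pm^*$.
Let $\phi\ne0$ be supported in $I$, in the component $s$.
If $\Theta'_t$ is $0$ or $\Theta_t^{(1)}$, then $e^{i(\Theta_t'-\Theta_t)}\phi$ has different limits along our two sequences of times.
This proves (1).

Suppose that the left-hand side converges to an element $\cF_\pm^*\phi'$ of $\cH_{ac}(U)$.
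Then $e^{i(\Theta_t'-\Theta_t)}\phi\to\phi'$.
Thus, in the situation of (2), $e^{i(\Theta_t'-\Theta_t)}$ would converge in measure on $I$ for both $V$ and $-V$.
Now $\Theta_t'$ and $\Theta_t^{(1)}$ are odd in $V$, while $\Theta_t^{(2)}$ is even.
The product of the two functions is therefore $e^{-2i\Theta_t^{(2)}}$, which does not converge.
This proves (2).
\qed

\subsection{Optimality of the exponent}
\begin{theorem}\label{thm_sparse}
Let $0<\lambda_l\le1$, $\lambda_l\to0$ and $\sum_l\lambda_l^2=\infty$.
There are sites $0<x_1<x_2<\cdots$ and a coin, with $\|A(x_l)\|=\lambda_l$ and $A=0$ elsewhere, such that $\cN(\theta)\not\subset\cB^*$ for a.e. $\theta\in J$.
\end{theorem}

Proof.
Take $A(x_l)=\lambda_lA_0$, where $A_0=1$ if $q>0$ and $A_0=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$ if $q=0$.
Then $a(x)\ne0$ for all $x$.
By (\ref{eq_overlap}), $J$ is covered, up to a finite set, by countably many compact intervals $I$ on which $(A_0e_-,e_+)\ne0$.

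The substitution $Y=E_0X$ from Lemma \ref{lem_normal} gives (\ref{eq_normal}) with $K=1$ away from the sites $x_l$.
Let $X(0)={\bf n}_+$, and write $X(x)=D^xZ^l$ for $x_l<x\le x_{l+1}$.
With $K=K(x_l)$ and $b_l=|K_{+-}/K_{++}|$, we have
$$
|Z_+^l|^{-1}=|Z_+^{l-1}|^{-1}(1-b_l^2)^{1/2}\,|1+z_le^{-2ikx_l}|^{-1},\qquad z_l=\frac{K_{+-}Z_-^{l-1}}{K_{++}Z_+^{l-1}} .
$$
The function $z_l(\theta)$ is continuous, does not depend on $x_l$, and satisfies $|z_l|\le b_l$.
On each $I$, the number $b_l$ is comparable to $\lambda_l$ for large $l$.
The mean of $|1+ze^{iu}|^{-1}$ over $u\in[0,2\pi]$ is $1+|z|^2/4+O(|z|^4)$.

Put $m_l=\int_I|Z_+^l|^{-1}d\theta$.
By the Riemann-Lebesgue lemma, $m_l$ converges as $x_l\to\infty$.
For large $l$ the limit is at most $(1-\kappa_I\lambda_l^2)m_{l-1}$, where $\kappa_I>0$.
Choose $x_l>2x_{l-1}$ inductively so that $m_l$ is within $2^{-l}$ of this limit for the first $l$ intervals $I$.
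Since $\sum\lambda_l^2=\infty$, we get $m_l\to0$ for each $I$.
By Fatou's lemma, $\limsup_l|Z^l|=\infty$ a.e.
As $|X(x)|=|Z^l|$ on $(x_l,2x_l]$, the corresponding solution is not in $\cB^*$.
\qed

\appendix
\section{A complex contour integration}
We write $\zeta=\theta+iy$ and $\db=(\partial_\theta+i\partial_y)/2$.
Fix a smooth function $\varpi$ that equals $1$ on $[0,1/4]$ and $0$ on $[1/2,\infty)$.
The cutoff functions of \S 3 and \S 5 are extended to $y\ge0$ by
\begin{equation}\label{eq_ext}
\chi^e=(\chi+iy\chi')\varpi(y/y_0),\qquad\chi_l^e=\chi_l+iy\chi_l'\varpi(y/d_l).
\end{equation}
Direct differentiation gives $\db\chi^e=O(y)$, $\chi_l^e=O(1)$ and $\db\chi_l^e=O(d_l^{-1}\min(y/d_l,1))$.

\begin{lemma}\label{lem_dbar}
Let $F$ be a compactly supported $C^1$ function on the closed upper half plane. Then $|\int_\R F\,d\theta|\le2\|\db F\|_{L^1}$, and for $\lambda>0$
$$
|\{\theta\in\R\ ;\ |F(\theta)|>\lambda\}|\lesssim\lambda^{-1}\big(\|\re F\|_{L^1(\R)}+\|\db F\|_{L^1}\big).
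$$
\end{lemma}

Proof.
For $u\ge0$, Stokes' formula gives
$$
\int_\R F(\theta)e^{iu\theta}d\theta=2i\iint\db F(\zeta)e^{iu\zeta}\,d\theta\,dy .
$$
The case $u=0$ is the first assertion.
Let $\mathcal P_\zeta$ be the Poisson kernel at $\zeta$, and put $F_1=2i\iint\db F(\zeta)\mathcal P_\zeta\,d\theta\,dy$.
This is a bounded function on $\R$ with $\|F_1\|_{L^1}\le2\|\db F\|_{L^1}$.
Since $e^{iu\zeta}$ is the Poisson integral of its boundary values, the formula above says that $\Pi_-F=\Pi_-F_1$.
Moreover $\Pi_+F=2\Pi_+\re F-\overline{\Pi_-F}$. So on $\R$
$$
F=2\Pi_+\re F+2i\im\Pi_-F_1,
$$
and the second assertion follows from (III).
\qed

\end{document}
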